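\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tev}{\mathbb{T}_{\mathrm{ev}}}
\newcommand{\Sev}{\mathbb{S}_{\mathrm{ev}}}
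\newcommand{\tCp}{tC_{p,\mathrm{ev}}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tT}{\widetilde T}
\newcommand{\prism}{\widehat{\Delta}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Coleman Isomorphisms for $\THH$ in Perfectoid Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singhal has computed the limit along transfer maps of motivically filtered $\THH$ in the cyclotomic tower at an odd prime. We compute this limit for every deeply ramified extension of a $p$-adic field, at every prime, and with no regularity hypothesis on the formal scheme. In the proper case the answer is $\THH$ at infinite level, tensored with a spherical dualising module of $A_{\inf}$ and shifted by one. No such formula holds unless the extension is deeply ramified. Without the filtration, the same formula holds with a shift by $d$ for perfectoid towers of regular local rings of dimension $d$. The proofs rest on a duality theorem for the transfer pairing on $\THH$.
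\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be any prime, possibly $2$.

\subsection{Statement of Main Results}

Coleman \cite{Col} showed that a norm compatible system of units in a Lubin--Tate tower is interpolated by a single power series. For the cyclotomic tower, Singhal has shown that this is the weight one part of a statement about topological Hochschild homology. We write
\[\cF(X):=\Fil^{\ge *}_{\mathrm{mot}}\THH(X)^\wedge_p\]
for $\THH$ with the motivic filtration of \cite{BMS}, regarded as a cyclotomic synthetic spectrum \cite{AR}. The symbol $\sh{1}$ replaces $\Fil^{\ge *}$ by $\Fil^{\ge *-1}$.

\begin{theorem}[Singhal \cite{Sin}]\label{thm:singhal}
Let $p$ be odd, let $X$ be a proper regular $p$-adic formal scheme over $\Z_p[\zeta_p]$, and let $X_n$ be its base change to $\Z_p[\zeta_{p^n}]$. Then, equivariantly for $1+p\Z_p$,
\[\varprojlim_n\cF(X_n)\simeq \Fil^{\ge *-1}_{\mathrm{mot}}\THH(X/\Sph[[q-1]])\otimes_{\Sph[[q-1]]}\sM_{\mathrm{Iw}}(1)[1].\]
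The limit is along transfers, and $\sM_{\mathrm{Iw}}$ is the limit of $\Sph[[q-1]]$ along the normalised trace $\tau$ of Frobenius.
\end{theorem}

The proof uses a description of $\THH(\Z_p[\zeta_{p^n}])$ by complex $K$-theory and a formula for transfers between spherical group rings. Neither is available for a general Lubin--Tate tower. We show that the theorem depends only on the tower being perfectoid.

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and put $W=W(k)$. Let $K_\infty$ be a countable union of finite extensions of $K$; when $k$ is finite, every algebraic extension is of this form. The letter $L$ runs over its finite subextensions. We call $K_\infty/K$ \emph{deeply ramified} (cf.\ \cite{CG}) if the completion of $K_\infty$ is a perfectoid field. In that case let $R$ be the completion of $\OO_{K_\infty}$, let $A=W(R^\flat)$, and put
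\[\omega:=\Hom_W\big(W(K_\infty^\flat)/A,\,W\big),\qquad \sM:=\Hom_{\Sph_W}\big(\Sph_{W(K_\infty^\flat)}/\Sph_A,\,\Sph_W\big).\]
Here $\Sph_W$, $\Sph_A$ and $\Sph_{W(K^\flat_\infty)}$ are spherical Witt vectors, so that $\pi_0\sM=\omega$. Conjugation by the Witt vector Frobenius gives a semilinear automorphism $\varphi$ of $\sM$. Together with the trivial circle action, this makes $\sM$ a cyclotomic $\Sph_A$-module.

\begin{mainthm}\label{main:A}
Let $K_\infty/K$ be deeply ramified, and let $X$ be a bounded qcqs $p$-adic formal scheme over $\OO_K$, with base changes $X_L$ to $\OO_L$ and $X_\infty$ to $R$.
\begin{enumerate}
\item If $X$ is proper, then
\[\varprojlim_L\cF(X_L)\simeq\cF(X_\infty)\sh{1}\otimes_{\Sph_A}\sM[1].\]
\item For arbitrary $X$,
\[\varprojlim_L\cF(X_L)\simeq\cF(R)\sh{1}\otimes_{\cF(\OO_K\otimes_WA)}\Hom_{\Sph_W}\big(\Sph_A,\cF(X)\big).\]
\end{enumerate}
The limits are along transfers and the tensor products are $p$-completed. Both are equivalences of $\cF(X)$-modules in cyclotomic synthetic spectra, natural in $X$ and equivariant for $\Aut(K_\infty/K)$.
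\end{mainthm}

For $K$ finite over $\Q_p$, this covers Lubin--Tate towers, Kummer towers, $p$-adic Lie extensions with infinite inertia, and $\overline K$. For the cyclotomic tower it allows $p=2$, singular $X$, and $X$ over $\Z_p$ with the action of all of $\Z_p^\times$. Theorem~\ref{main:D} below shows that the hypothesis on $K_\infty$ is necessary.

\begin{remark}
Take $K=\Q_p(\zeta_p)$ and $K_\infty=\Q_p(\mu_{p^\infty})$, with $q\mapsto\zeta_p$ and $q_n=q^{1/p^n}$. Then $\THH(X_\infty)$ is the base change of $\THH(X/\Sph[[q-1]])$ to $\Sph_A$. The module $W(K^\flat_\infty)/A$ is the completed union of the modules $\Z_p((q_n-1))^\wedge_p/\Z_p[[q_n-1]]$. So the residue pairing gives
\[\omega\cong\varprojlim_\tau\ \Z_p[[q_n-1]]\,\frac{dq_n}{q_n}=\pi_0\sM_{\mathrm{Iw}}(1),\]
and $\varphi$ becomes the shift map of \cite{Sin}. Thus (1) takes the form of Theorem~\ref{thm:singhal}, with the Tate twist coming from $dq_n/q_n$. Our equivalence is constructed differently, and we do not compare the two maps. A version of Theorem~\ref{thm:singhal} for non-proper quasi-syntomic $X$ is given in \cite[\S4.4]{Sin}.
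\end{remark}

Write $\prism$ for Nygaard completed prismatic cohomology and $\widehat{\mathrm{dR}}$ for Hodge completed derived de Rham cohomology. Below, $\widehat\otimes$ is completed at $p$ and along the filtration of the first factor.

\begin{maincor}\label{main:B}
Let $K_\infty/K$ be deeply ramified, and let $X$ be proper over $\OO_K$ and quasi-syntomic. For all $r\in\Z$ there are $\Aut(K_\infty/K)$-equivariant equivalences
\begin{align*}
\varprojlim_L\Fil^{\ge r}_{\mathrm{Nyg}}\prism_{X_L}\{r\}&\simeq\Fil^{\ge r-1}_{\mathrm{Nyg}}\prism_{X_\infty}\{r-1\}\,\widehat\otimes_A\,\omega[-1],\\
\varprojlim_L\prism_{X_L}\{r\}&\simeq\prism_{X_\infty}\{r-1\}\,\widehat\otimes_A\,\omega[-1],\\
\varprojlim_L\Fil^{\ge r}_H\widehat{\mathrm{dR}}_{X_L}&\simeq\Fil^{\ge r-1}_H\widehat{\mathrm{dR}}_{X_\infty}\,\widehat\otimes_A\,\omega[-1].
\end{align*}
The complex $\varprojlim_L\Z_p(r)^{\mathrm{syn}}(X_L)$ is the fibre of $\mathrm{can}-\varphi\{r-1\}\otimes\varphi$ from the first right hand side to the second. In particular, the limit along norms satisfies
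\[\varprojlim_L(\OO_L^\times)^\wedge_p\cong\omega^{\varphi=1}.\]
\end{maincor}

The method is not confined to dimension one. Let $(B,\m)$ be a complete regular local ring of dimension $d$, of mixed or equal characteristic, with perfect residue field $k$ of characteristic $p$. A \emph{regular tower} over $B$ is a diagram $(B_\alpha)_{\alpha\in I}$ of regular local rings and finite flat maps, where $I$ is a countable directed poset with least element $0$ and $B_0=B$. Let $R$ be the $\m$-adic completion of $\colim B_\alpha$. The tower is \emph{perfectoid} if $R$ is a perfectoid ring. Then $A=W(R^\flat)$ is local, with maximal ideal $\m_A$, and we put
\[\omega:=\Hom_W\big(H^{d+1}_{\m_A}(A),\,W[1/p]/W\big).\]
Construction~\ref{cons:M} gives a spherical lift $\sM$ of $\omega$. For rings of integers these are the modules defined above.

\begin{mainthm}\label{main:C}
Let $(B_\alpha)$ be a perfectoid regular tower of dimension $d$, and let $X$ be proper over $B$, with base changes $X_\alpha$ to $B_\alpha$ and $X_\infty$ to $R$. After $\m$-adic completion there is an equivalence of cyclotomic spectra
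\[\varprojlim_\alpha\THH(X_\alpha)\simeq\THH(X_\infty)\otimes_{\Sph_A}\sM[d],\]
natural in $X$ and equivariant for automorphisms of the tower over $B$. In particular
\[\pi_d\varprojlim_\alpha\TC(B_\alpha)^\wedge_p\cong\omega^{\varphi=1}.\]
\end{mainthm}

An example is the tower of Drinfeld level structures on a Lubin--Tate deformation ring, which is perfectoid by \cite[\S2]{Wei}. Theorem~\ref{thm:limit} gives a version for non-proper $X$, and indeed for any bounded below cyclotomic $\THH(B)$-module. We do not treat the motivic filtration when $d\ge2$. Coleman maps for $K$-groups in towers of higher local fields were constructed earlier by Fukaya \cite{Fuk} and Zerbes \cite{Zer}.

\subsection{Transfer Maps}

We do not compute the transfer maps. We use instead the duality in part (1) of the next theorem. Again $\THH$ is $\m$-adically completed.

\begin{mainthm}\label{main:D}
\leavevmode
\begin{enumerate}
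\item If $B\to B'$ is a finite map to a regular local ring, then the pairing $(a,b)\mapsto\tr(ab)$ induces an equivalence
\[\THH(B')\simeq\Hom_{\THH(B)}\big(\THH(B'),\THH(B)\big).\]
\item For every regular tower, perfectoid or not, and every smooth qcqs $X$ over $B$, there is an $S^1$-equivariant equivalence
\[\varprojlim_\alpha\THH(X_\alpha)\simeq\Hom_{\THH(B)}\big(\THH(R),\THH(X)\big).\]
\item The spectrum $\varprojlim_L\THH(\OO_L)$ is $1$-connective if and only if $K_\infty/K$ is deeply ramified.
\end{enumerate}
\end{mainthm}

The closest earlier result to (1) that we know is Greenlees's theorem \cite{Gre} that $\THH(B;k)$ is Gorenstein. The point of (1) is that the relative dualising module is trivialised by the transfer.

In \cite[\S3]{Sin}, filtered transfers are built from Tang's Gysin maps, and they compose up to non-canonical homotopy. For the maps that we need, Proposition~\ref{prop:rigid} shows directly that the transfer has a contractible space of filtered lifts. So for rings of integers our lifts agree with those of \cite{Sin}, and they are automatically coherent.

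\subsection{Idea of Proof of Theorem~\ref{main:A}}

The graph of $\Spf R\to\Spf\OO_L$, together with Fontaine's map $\theta:A\to R$, realises $\Spf R$ as a Cartier divisor in $\Spf(\OO_L\otimes_WA)$. These divisors also underlie Fargues's geometric approach to local class field theory \cite{Far}. We use them as correspondences. The Gysin maps
\[\THH(R)\to\THH(\OO_L\otimes_WA)\simeq\THH(\OO_L)\otimes_{\Sph_W}\Sph_A\]
are compatible with transfers in $L$. Pairing them with the dual of $\Sph_A$ gives the comparison map, which is cyclotomic and Galois equivariant by construction.

For $X=\Spf\OO_K$, we then identify both sides with $\Hom_{\THH(\OO_K)}(\THH(R),\THH(\OO_K))$. This is duality for finite maps on one side and duality for the divisor on the other. Both dualities come from the divisibility of $(\partial/\partial u)^p$ by $p$, where $u$ is the B\"okstedt class. The derivation in question is the differential in the spectral sequence of Krause--Nikolaus \cite{KN}. A d\'evissage handles general $X$.

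\subsection{Summary of Sections}

Section~\ref{sec:prelim} sets up completions and transfers. Section~\ref{sec:duality} proves parts (1) and (2) of Theorem~\ref{main:D}. Section~\ref{sec:limit} proves Theorem~\ref{main:C} and part (3) of Theorem~\ref{main:D}. Section~\ref{sec:fil} adds the motivic filtration and proves Theorem~\ref{main:A} and Corollary~\ref{main:B}.

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}
\begin{enumerate}
\item Tensor products, $\Hom$ and completions are derived, and spectra are implicitly $p$-completed. A \emph{free} module means the completion of a free module.
\item A spectrum is $n$-connective if $\pi_i=0$ for $i<n$, and $n$-truncated if $\pi_i=0$ for $i>n$.
\item A filtered spectrum $M$ has terms $M^j$, and $M\sh{e}^j=M^{j-e}$.
\item Invariants of a qcqs (formal) scheme are defined by Zariski descent. They are finite limits of their values on affines.
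\item If $D$ is a perfectoid ring, for instance a perfect field of characteristic $p$, then $\pi_*\THH(D)=D[u]$ with $|u|=2$ \cite[Theorem 6.1]{BMS}. We abbreviate quasi-regular semi-perfectoid to QRSP.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Fix $(B,\m,k)$ as in the introduction, with regular parameters $x_1,\dots,x_d$. Put $W=W(k)$ and $T=\THH(B)$.

\subsection{Completions}\label{sec:completions}

A cyclotomic $T$-module is an $S^1$-equivariant $T$-module $E$ with an equivariant $T$-linear map $E\to\varphi_*E^{tC_p}$, where $\varphi_*$ is restriction along the Frobenius of $T$ \cite{NS}. Since $BC_p$ has finite skeleta, $(-)^{tC_p}$ commutes with products and sequential limits of uniformly bounded below spectra. Such limits of cyclotomic spectra are therefore computed on underlying spectra.

\begin{lemma}
The $\m$-adic completion functor lifts to bounded below cyclotomic $T$-modules.
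\end{lemma}
\begin{proof}
It suffices to show that $\varphi_*E^{tC_p}$ is $\m$-complete whenever $E$ is an $\m$-complete bounded below equivariant $T$-module, for then the Frobenius extends uniquely over the completion. We have $E^{tC_p}=\varprojlim(\tau_{\le n}E)^{tC_p}$ by \cite[Lemma I.2.6]{NS}, so we may assume that $E$ is discrete. The homotopy groups of $E^{tC_p}$ are then the kernel and cokernel of $p$ on $E$. An element $x\in B$ acts on them as $x^p$ \cite[\S IV.1]{NS}. Hence they are $\m$-complete.
\end{proof}

From now on $T$ and all modules over $B$ or $T$ are implicitly $\m$-completed. This applies to tensor products, colimits, and $\THH$ of $B$-algebras. It does not change the $p$-completed $\THH$ of a finite $B$-algebra, whose homotopy groups are finitely generated \cite{DM}.

We use Nakayama's lemma in the following form. If $E\ne0$ is a bounded below $T$-module whose lowest homotopy group is in degree $a$, then the same holds for $E\otimes_Tk$, and $\pi_aE\to\pi_a(E\otimes_Tk)$ is onto. Since
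\[\THH(C)\otimes_Tk\simeq\HH\big((C\otimes_Bk)/k\big),\]
it follows that $\THH(C)$ depends only on the completion of the $B$-algebra $C$.

\subsection{Transfer Systems}\label{sec:systems}

Call a map $f:C\to D$ of commutative rings, or of connective $E_\infty$-rings, \emph{perfect} if $D$ is a perfect $C$-module. Then base change $\Perf(C)\to\Perf(D)$ has a $\Perf(C)$-linear right adjoint. As $\THH$ is a symmetric monoidal functor from small stable $\infty$-categories to cyclotomic spectra (see \cite{AMN}), we obtain a $\THH(C)$-linear cyclotomic transfer
\[\tr_f:\THH(D)\to\THH(C).\]
Like right adjoints, transfers are coherently compatible with composition, tensor products and derived base change.

For a $\THH(C)$-module $N$, put
\[f^*N=\THH(D)\otimes_{\THH(C)}N,\qquad f^!N=\Hom_{\THH(C)}(\THH(D),N).\]
Let $\nu_f(N):f^*N\to f^!N$ be the $\THH(D)$-linear map adjoint to $\tr_f\otimes N$. For composable perfect maps we have
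\begin{equation}\label{eq:trans}
\nu_{gf}(N)\simeq g^!(\nu_f(N))\circ\nu_g(f^*N).
\end{equation}
We call $N$ \emph{induced} if $N\simeq\THH(C)\otimes_CQ$ for some complex $Q$ of $C$-modules. This notion ignores the circle action.

Let $U_\bullet$ be a diagram of commutative algebras in a symmetric monoidal $\infty$-category, indexed by a poset $J$ with least element $0$. A \emph{transfer system} over $U_\bullet$ consists of $U_\alpha$-modules $N_\alpha$ and coherent $U_\alpha$-linear maps $N_\beta\to N_\alpha$ for $\alpha\le\beta$. Precisely, it is a section of the cocartesian fibration over $J^{\mathrm{op}}$ given by the categories of $U_\alpha$-modules and restriction of scalars. If $C_\bullet$ is a diagram of rings and perfect maps, passing to right adjoints makes $\Perf(C_\bullet)$, and hence $\THH(C_\bullet)$, a transfer system over itself.

In spectra, with or without circle action, restriction of scalars has a right adjoint. So the fibration is also cartesian, and each section maps to the cartesian section with the same value at $0$. In other words, there is a canonical map of transfer systems
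\begin{equation}\label{eq:unit}
N_\alpha\longrightarrow\Hom_{U_0}(U_\alpha,N_0),
\end{equation}
whose component at $\alpha$ is adjoint to $N_\alpha\to N_0$.

\subsection{Spherical Witt Vectors}\label{sec:witt}

A spectrum $Y$ with an endomorphism $\varphi$ defines a cyclotomic spectrum with trivial circle action and Frobenius $Y\xrightarrow{\varphi}Y\to Y^{tC_p}$. This construction is symmetric monoidal.

For a perfect $\mathbb F_p$-algebra $S$, let $\Sph_{W(S)}$ be its spherical Witt vectors \cite[Example 5.2.7]{Lur}, with the automorphism $\varphi$ induced by the Frobenius of $S$. The augmentation $\THH(\Sph_{W(S)})\to\Sph_{W(S)}$ is a $p$-adic equivalence \cite[\S2]{KN}. It is cyclotomic for the structure just described, because the Tate-valued Frobenius of $\Sph_{W(S)}$ is $\varphi$; see \cite[Corollary IV.2.4]{NS} and \cite[\S6]{Yua}.

\section{Duality for Transfer Maps}\label{sec:duality}

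Circle actions play no role in the proofs of this section.

\subsection{Regular Immersions}

We begin with the origin of the affine line, where nothing is completed. Put
\[P=\Z\otimes\THH(\Sph[z])=\HH(\Z[z]/\Z),\qquad\Lambda=P\otimes_{\Z[z]}\Z.\]
Then $\pi_*P$ and $\pi_*\Lambda$ are exterior algebras on $dz$, over $\Z[z]$ and $\Z$ respectively. Let $\gamma:\Z\to P$ be the $P$-linear map obtained from the transfer along $\Sph[z]\to\Sph$, $z\mapsto0$. Write $\DD=\Hom_P(-,P)$.

\begin{lemma}\label{lem:line}
The map $\Z\to\DD\Z$ given by $\gamma$ is an equivalence.
\end{lemma}
\begin{proof}
We have $\DD\Lambda\simeq\Lambda[-1]$ and $\Hom_\Lambda(\Z,\Lambda)\simeq\Z[1]$, so $\DD\Z\simeq\Z$. We must show that $\gamma$ is a generator. Every $P$-linear map $\Z\to P$ lifts uniquely to $\fib(P\to P[1/z])$. Evaluating the lift at $1$ gives a homomorphism
\[\pi_0\DD\Z\longrightarrow\pi_0\fib(P\to P[1/z])=\Z[z^{\pm1}]\,dz\,/\,\Z[z]\,dz.\]
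The fibre is the Hochschild homology of perfect $\Z[z]$-complexes supported at the origin. The image of $\gamma$ is the Dennis trace of the class of $\Z[z]/z$ in $K_0$ of this category. That class is the boundary of $z\in K_1(\Z[z^{\pm1}])$, up to sign. So the image of $\gamma$ is $\pm dz/z$, which is divisible by no prime.
\end{proof}

\begin{proposition}\label{prop:purity}
Let $C$ be a $B$-algebra and $i:C\to D$ the quotient by a Koszul-regular sequence $f_1,\dots,f_r$.
\begin{enumerate}
\item The $\THH(C)$-module $\THH(C)\otimes_CD$ is a finite extension of shifts of $\THH(D)$.
\item If $D$ is perfectoid, then $\nu_i(N)$ is an equivalence for every induced module $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $D=C\otimes_{\Sph[z_1,\dots,z_r]}\Sph$, where $z_a\mapsto f_a$. Since $\THH(C)$ is a $\Z$-algebra, it is an algebra over $P_r=P^{\otimes_\Z r}$, and
\[\THH(D)=\THH(C)\otimes_{P_r}\Z,\qquad\THH(C)\otimes_CD=\THH(C)\otimes_{P_r}\Lambda^{\otimes r}.\]
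The Postnikov tower of $\Lambda^{\otimes r}$ proves (1).

For (2), write $N=\THH(C)\otimes_CQ$. We may check the claim after tensoring with the Koszul complex on $p,x_1,\dots,x_d$. Absorbing this complex into $Q$, we may ignore all completions and assume that $p$ is null on $Q$. We have $i^*N=\Z\otimes_{P_r}N$ and $i^!N=\Hom_{P_r}(\Z,N)$. By base change, $\tr_i$ is induced by $\gamma^{\otimes r}$.

\emph{Step 1: the cofibre of $\nu_i$.} Let $t:\Z\to\Z[2]$ be the $\Lambda$-linear boundary map of $\Z[1]\to\Lambda\to\Z$. It generates the group of $\Lambda$-linear maps $\Z\to\Z[2]$. The fibre $\Lambda_m$ of $t^m:\Z\to\Z[2m]$ is a finite extension of shifts of $\Lambda$, so it is perfect over $P$. Moreover $\colim_m\Lambda_m=\Z$. Hence
\[i^!N=\varprojlim_m\ (\DD\Lambda_m)^{\otimes r}\otimes_{P_r}N.\]
Identify $\DD\Z$ with $\Z$ by Lemma~\ref{lem:line}. Then $\DD t$ is an integer multiple of $t$, since it is $\Lambda$-linear, and
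\[\DD\Lambda_m=\cofib\big((\DD t)^m:\Z[-2m]\to\Z\big).\]
The map $\nu_i(N)$ is induced by the maps $\Z\to\DD\Lambda_m$.

Let $t_a$ be the operator of degree $-2$ on $i^*N$ given by $t$ in the $a$-th factor of $\Z=\Z^{\otimes r}$. These operators commute up to homotopy. Expanding the tensor product of cofibres, we see that $\cofib\nu_i(N)$ is a finite extension of shifts of limits of towers, one for each nonempty $J\subset\{1,\dots,r\}$. The terms of such a tower are shifts of $i^*N$, and its transition maps are multiples of $\prod_{a\in J}t_a$. So it suffices to show that each $t_a^p$ is null on $i^*N$.

\emph{Step 2: nilpotence.} The operator $t_a$ on $i^*N=\THH(D)\otimes_CQ$ comes from the operator $t_a$ on $\THH(D)$. The latter is linear over $\THH(C)\otimes_{P_r}\Lambda^{\otimes r}$, and so over $D$. Consider the ring
\[\THH(C)\otimes_{P_r}(\Z\otimes\dots\otimes\Lambda\otimes\dots\otimes\Z),\]
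with $\Lambda$ in the $a$-th place. The Postnikov filtration of $\Lambda$ gives a multiplicative spectral sequence for its $p$-completion, starting from $D[u]\otimes\bigwedge(dz_a)$. Its differential is $y\mapsto\pm t_a(y)\,dz_a$. So $t_a$ acts on $D[u]$ as a $D$-linear derivation of degree $-2$, that is, as $c_a\,\partial/\partial u$ with $c_a\in D$. Therefore
\[t_a^p(u^j)=c_a^p\,p!\binom jp u^{j-p}.\]
The $D$-module $\THH(D)^\wedge_p$ is free on the classes $u^j$. Thus $t_a^p$ is divisible by $p$ as a $D$-linear map, and it becomes null after tensoring with $Q$.
\end{proof}

Applying (1) to $B\to k$ shows that
\begin{equation}\label{eq:finite}
\pi_n(T\otimes_Bk)\text{ is finite-dimensional over $k$ for every $n$.}
\end{equation}

\subsection{Finite Maps}

\begin{theorem}\label{thm:duality}
Let $f:B\to B'$ be a finite map to a regular local ring. Then $\nu_f(E)$ is an equivalence for every induced $T$-module $E$.
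\end{theorem}
\begin{proof}
Let $i:B\to k$ and $i':B'\to k'$ be the residue maps, and let $\bar f:k\to k'$ be the induced map. All four maps are perfect, and $i'f=\bar fi$.

The module $\THH(k')$ is finite free over $\THH(k)$, and $\tr_{\bar f}$ is the field trace on $\pi_0$. Since $k'/k$ is separable, $\nu_{\bar f}$ is an equivalence on the unit, and so on every module. By Proposition~\ref{prop:purity}(2) and \eqref{eq:trans}, $\nu_{i'f}(E)=\nu_{\bar fi}(E)$ is an equivalence. The module $f^*E$ is induced, so $\nu_{i'}(f^*E)$ is also an equivalence. By \eqref{eq:trans} again, $Z=\cofib\nu_f(E)$ satisfies $(i')^!Z=0$.

Proposition~\ref{prop:purity}(1) now gives
\[\Hom_{B'}(k',Z)=\Hom_{\THH(B')}\big(\THH(B')\otimes_{B'}k',Z\big)=0.\]
As $k'$ is a Koszul complex over $B'$, this says that $Z\otimes_{B'}k'=0$. Since $Z$ is complete, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}(1) and (2)]
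Part (1) is the case $E=T$. For (2), put $E=\THH(X)$. Then $E\otimes_Tk=\HH(X_k/k)$ lies in a finite range of degrees $[a,b]$, because $X$ is smooth. Lifting a basis of $\pi_a(E\otimes_Tk)$ gives a map from a shifted free module to $E$, and for its cofibre the range is $[a+1,b]$. By induction and Nakayama's lemma, $E$ is a finite extension of induced modules. So \eqref{eq:unit} is an equivalence of transfer systems
\[\THH(X_\alpha)=\THH(B_\alpha)\otimes_TE\simeq\Hom_T(\THH(B_\alpha),E).\]
Now take the limit, using $\THH(R)=\colim\THH(B_\alpha)$.
\end{proof}

\section{Limits Over Perfectoid Towers}\label{sec:limit}

Until Section~\ref{sec:necessity}, fix a perfectoid regular tower $(B_\alpha)_{\alpha\in I}$. Let $\xi$ generate the kernel of $\theta:A\to R$. Put $\tB_\alpha=B_\alpha\otimes_WA$, completed as always, and $\tB=\tB_0$. These rings are discrete because $A$ is flat over $W$, and they map compatibly to $R$.

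\subsection{Preliminary Calculations}

The ring $R/\m R=\colim B_\alpha/\m B_\alpha$ has a single prime ideal, with perfect residue field $k_\infty$. By completeness, $R$ and $A$ are local with residue field $k_\infty$.

\begin{lemma}\label{lem:graph}
There are $a_1,\dots,a_d\in A$ with $\theta(a_i)=x_i$ for which the following hold.
\begin{enumerate}
\item The sequence $p,a_1,\dots,a_d$ is Koszul-regular in $A$, with quotient $R/\m R$.
\item The sequence $x_1-a_1,\dots,x_d-a_d$ is Koszul-regular in $\tB$, with quotient $R$.
\end{enumerate}
Moreover each map $\tB_\alpha\to R$ is perfect. If $d=1$, it is the quotient by a nonzerodivisor.
\end{lemma}
\begin{proof}
The map $R\to k_\infty$ induces a surjection $\rho:A\to W(k_\infty)$, and $\rho(\xi)$ generates the ideal $(p)$. Any lift $a_i$ of $x_i$ has $\rho(a_i)\in(p)$. After subtracting a multiple of $\xi$, we may assume $\rho(a_i)=0$. Since $p\in\m$, we can write $p=c\xi+\sum c_ia_i$ in $A$. Applying $\rho$ shows that $c$ is a unit. Therefore
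\[\Kos(A;p,a)\cong\Kos(A;\xi,a)\simeq\Kos(R;x)\simeq R/\m R,\]
where the last step uses flatness over $B$. This proves (1). The map $\Kos(\tB;x-a)\to R$ is a map of complete $B$-modules. By (1) it is an equivalence after applying $-\otimes_Bk$. This proves (2).

Let $k_\alpha$ be the residue field of $B_\alpha$. Since $W\to W(k_\alpha)$ is finite \'etale, $B_\alpha\otimes_{W(k_\alpha)}A$ is a direct factor of $\tB_\alpha$. The last assertions follow from (2) for the tower $(B_\beta)_{\beta\ge\alpha}$. When $d=1$, we extend the resulting nonzerodivisor by $1$ on the complementary factor.
\end{proof}

\begin{construction}\label{cons:M}
By Lemma~\ref{lem:graph}(1), $\m_A$ is the radical of $(p,a_1,\dots,a_d)$. Let $\Gamma\Sph_A$ be the $p$-completion of the local cohomology of $\Sph_A$ at this ideal. By Koszul regularity, $\mathbb F_p\otimes\Gamma\Sph_A=R\Gamma_{(a)}(R^\flat)$ is concentrated in cohomological degree $d$. So $\Gamma\Sph_A[d]$ is a free $\Sph_W$-module, as is $\Sph_A$. Put
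\[\sM=\Hom_{\Sph_W}(\Gamma\Sph_A[d],\Sph_W),\qquad\Sph_A^\vee=\Hom_{\Sph_W}(\Sph_A,\Sph_W).\]
Both are products of copies of $\Sph_W$, and $\Z\otimes\sM=\pi_0\sM=\omega$. These $\Sph_A$-modules are functorial in automorphisms of the pair $(k,R^\flat)$. In particular Frobenius acts on them, so they are cyclotomic $\Sph_A$-modules by Section~\ref{sec:witt}.

The map $\Gamma\Sph_A\to\Sph_A$ induces a cyclotomic map
\begin{equation}\label{eq:dualtoM}
\Sph_A^\vee\longrightarrow\sM[d],
\end{equation}
which is an equivalence modulo $(p,a_1,\dots,a_d)$. For a deeply ramified extension we have $\Gamma\Sph_A[1]=\Sph_{W(K_\infty^\flat)}/\Sph_A$, so we recover the module of Theorem~\ref{main:A}.
\end{construction}

Put $I_+=I\cup\{\infty\}$ and $B_\infty=\tB_\infty=R$. For $\alpha\in I_+$ put $T_\alpha=\THH(B_\alpha)$ and $\tT_\alpha=\THH(\tB_\alpha)$, and let $\tT=\tT_0$. By Sections~\ref{sec:completions} and~\ref{sec:witt},
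\[T_\infty=\colim_{\alpha\in I}T_\alpha,\qquad\tT=T\otimes_{\Sph_W}\Sph_A,\qquad\tT_\alpha=T_\alpha\otimes_T\tT\quad(\alpha\in I).\]
For a $T$-module $E$ put
\[H(E)=\Hom_T(\tT,E)=\Hom_{\Sph_W}(\Sph_A,E).\]

\begin{lemma}\label{lem:coind}
Restriction from bounded below cyclotomic $\tT$-modules to bounded below cyclotomic $T$-modules has a right adjoint, given on underlying modules by $H$.
\end{lemma}
\begin{proof}
The functor $H$ is the right adjoint on equivariant modules. So it suffices to show that the canonical map
\[\varphi_*H(E)^{tC_p}\to H(\varphi_*E^{tC_p})\]
is an equivalence. Its composite with evaluation at $s\in A$ is obtained by applying $(-)^{tC_p}$ to evaluation at $\varphi(s)$. Choose a basis $(s_i)$ of $\Sph_A$ over $\Sph_W$. Then $(\varphi(s_i))$ is also a basis, since $k$ and $R^\flat$ are perfect. In these two bases the map is $(\prod_iE)^{tC_p}\to\prod_iE^{tC_p}$, which is an equivalence.
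\end{proof}

\subsection{The Comparison Map}

\begin{construction}\label{cons:map}
Let $E$ be a bounded below cyclotomic $T$-module, and put
\[\Phi(E)=T_\infty\otimes_{\tT}H(E).\]
By Lemma~\ref{lem:graph}, all maps in the diagram $(\tB_\alpha)_{\alpha\in I_+}$ are perfect. So $\tT_\bullet$ is a transfer system on $I_+$. Tensor it over $\tT$ with $H(E)$, and restrict scalars along $T_\bullet\to\tT_\bullet$. By base change for transfers, the restriction of the result to $I$ is $T_\bullet\otimes_TH(E)$. The counit $H(E)\to E$ maps this to $T_\bullet\otimes_TE$. Composing, we obtain a transfer system $N_\bullet$ over $(T_\alpha)_{\alpha\in I_+}$ with
\[N_\infty=\Phi(E),\qquad N_\alpha=T_\alpha\otimes_TE\quad(\alpha\in I).\]
In particular we obtain a cyclotomic map
\[c_E:\Phi(E)\longrightarrow\varprojlim_{\alpha\in I}T_\alpha\otimes_TE.\]
No choices were made, so $c_E$ is natural in $E$ and equivariant for automorphisms of the tower. If $E$ is a module over a commutative $T$-algebra, every step is linear over that algebra. The same construction applies to modules without Frobenius or without circle action.
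\end{construction}

\begin{theorem}\label{thm:limit}
The map $c_E$ is an equivalence for every bounded below $T$-module $E$.
\end{theorem}
\begin{proof}
We may forget the Frobenius and the circle action. Both sides are exact functors of $E$. Both send $n$-connective modules to $(n-1)$-connective spectra, since $I$ has a cofinal sequence. For each $n$ there is a map to $E$, with $n$-connective cofibre, from a finite extension of shifted free modules. So we may assume that $E=T\otimes_BQ$ with $Q$ a free $B$-module.

We claim that $H(E)$ is an induced $\tT$-module. Since $\tT=T\otimes_B\tB$, there is a natural map
\begin{equation}\label{eq:Hinduced}
\tT\otimes_{\tB}\Hom_B(\tB,Q)=T\otimes_B\Hom_B(\tB,Q)\longrightarrow\Hom_B(\tB,T\otimes_BQ)=H(E).
\end{equation}
By \eqref{eq:finite} it is an equivalence after applying $-\otimes_Bk$. So it is an equivalence.

Now apply \eqref{eq:unit} to $N_\bullet$. We obtain a map of transfer systems
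\[N_\alpha\longrightarrow\Hom_T(T_\alpha,E),\qquad\alpha\in I_+.\]
For $\alpha\in I$ this is $\nu_{B\to B_\alpha}(E)$, which is an equivalence by Theorem~\ref{thm:duality}. For $\alpha=\infty$ it is
\[\nu_{\tB\to R}(H(E)):T_\infty\otimes_{\tT}H(E)\longrightarrow\Hom_{\tT}(T_\infty,H(E))=\Hom_T(T_\infty,E).\]
This is an equivalence by Lemma~\ref{lem:graph}(2), Proposition~\ref{prop:purity}(2) and the claim. Finally, $\Hom_T(T_\infty,E)$ is the limit of the modules $\Hom_T(T_\alpha,E)$ over $I$. Hence $N_\infty$ is the limit of the $N_\alpha$.
\end{proof}

We record one consequence of Lemma~\ref{lem:graph}(2). By self-duality of the Koszul complex, for $Q$ free we have
\begin{equation}\label{eq:koszul}
R\otimes_{\tB}\Hom_B(\tB,Q)\simeq\Hom_B(R,Q)[d].
\end{equation}
Here $\Hom_B(R,Q)$ is discrete, because $R$ is a free $B$-module. So \eqref{eq:Hinduced} gives
\begin{equation}\label{eq:homotopy}
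\Phi(T\otimes_BQ)\simeq\bigoplus_{j\ge0}\Hom_B(R,Q)[d+2j].
\end{equation}

\begin{corollary}\label{cor:finitetype}
Let $E$ be a bounded below cyclotomic $T$-module such that each $\pi_n(E\otimes_Bk)$ is finite-dimensional. Then there is a natural cyclotomic equivalence
\[\varprojlim_\alpha T_\alpha\otimes_TE\simeq(T_\infty\otimes_TE)\otimes_{\Sph_A}\sM[d].\]
\end{corollary}
\begin{proof}
Evaluation at $1$ is a cyclotomic map $\Sph_A^\vee\to\Sph_W$. By Lemma~\ref{lem:coind} it induces a map of cyclotomic $\tT$-modules $E\otimes_{\Sph_W}\Sph_A^\vee\to H(E)$. After applying $-\otimes_Bk$, this becomes
\[(E\otimes_Bk)\otimes_k\prod k\longrightarrow\prod(E\otimes_Bk),\]
which is an equivalence by hypothesis. Hence $\Phi(E)\simeq(T_\infty\otimes_TE)\otimes_{\Sph_A}\Sph_A^\vee$. The tensor product is completed along the elements $x_i=\theta(a_i)$, so \eqref{eq:dualtoM} lets us replace $\Sph_A^\vee$ by $\sM[d]$. Now apply Theorem~\ref{thm:limit}.
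\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Put $E=\THH(X)$, so that $T_\alpha\otimes_TE=\THH(X_\alpha)$ compatibly with transfers. The complex $E\otimes_Tk$ is the Hochschild homology of the derived special fibre of $X$. Its homotopy groups are finite-dimensional, by the HKR filtration and properness. By \eqref{eq:finite} and the Postnikov filtration of $T\otimes_Bk$, the same holds for $E\otimes_Bk$. So Corollary~\ref{cor:finitetype} applies.

For the last assertion, put $Y=T_\infty\otimes_{\Sph_A}\sM$. It is even by \eqref{eq:homotopy}, so $\omega$ has no $\xi$-torsion and $\pi_*Y=(\omega/\xi)[u]$. The homotopy fixed point and Tate spectral sequences of $Y$ degenerate. Recall that $\pi_0\TC^-(R)=\pi_0\TP(R)=A$, filtered by the powers of $\xi$ \cite[\S6]{BMS}. Since $\omega$ is $\xi$-complete, the cyclotomic map $\sM\to Y$ identifies both $\pi_0Y^{hS^1}$ and $\pi_0Y^{tS^1}$ with $\omega$. As $\pi_1Y^{tS^1}=0$, we get $\pi_0\TC(Y)=\omega^{\varphi=1}$. Finally, $\TC$ commutes with limits of cyclotomic spectra.
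\end{proof}

\subsection{Necessity of Deep Ramification}\label{sec:necessity}

\begin{proof}[Proof of Theorem~\ref{main:D}(3)]
If $K_\infty/K$ is deeply ramified, the limit is $1$-connective by Theorem~\ref{thm:limit} and \eqref{eq:homotopy}. Conversely, suppose that it is $1$-connective. The transfer on $\pi_0$ is the trace, so the Milnor sequence gives $\varprojlim_{\mathrm{Tr}}\OO_L=0$. The inverse differents satisfy
\[\varprojlim_{\mathrm{Tr}}\mathfrak D_{L/K}^{-1}=\Hom_{\OO_K}(\OO_{K_\infty},\OO_K),\]
which is nonzero and torsion free. If $p^n\mathfrak D_{L/K}^{-1}\subset\OO_L$ for some $n$ and all $L$, then multiplication by $p^n$ would embed this module in $\varprojlim\OO_L$. So the differents are unbounded. In particular the valuation on $K_\infty$ is not discrete.

The rest is standard. Given $L$, choose $L'\supset L$ with $\mathfrak D_{L'/L}\subset p\OO_{L'}$, and write $\OO_{L'}/p=k'[y]/(y^e)$. Then $\Omega^1_{\OO_{L'}/\OO_L}/p$ is free on $dy$ over this ring. If $\sum_{i<e}b_iy^i$ is the image of an element of $\OO_L$, its differential vanishes, so $b_i=0$ whenever $p\nmid i$. It is therefore a $p$-th power. Thus Frobenius is surjective on $\OO_{K_\infty}/p$, and the completion of $K_\infty$ is perfectoid.
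\end{proof}

\section{Motivic Filtrations}\label{sec:fil}

In this section $B=\OO_K$, and the $B_\alpha$ are the rings $\OO_L$ of a deeply ramified extension. Thus $d=1$ and all completions are $p$-adic.

\subsection{Cyclotomic Synthetic Spectra}

We use the following facts from \cite{AR}, \cite{BMS} and \cite[\S5]{AMMN}; see also \cite[\S2.3 and \S4]{Sin}.
\begin{itemize}
\item[(S1)] A cyclotomic synthetic spectrum is a filtered module $M$ over the Hopf algebra $\Tev\simeq\Sev\oplus\Sev\sh{1}[1]$, with an equivariant map $M\to M^{\tCp}$. The bar resolution has two consequences. First, $(M^{h\Tev})^0$ is the limit of a tower with layers $M^j[-2j]$ for $j\ge0$. Second, $(-)^{\tCp}$ commutes with products and sequential limits of objects whose terms are uniformly bounded below.
\item[(S2)] The underlying cyclotomic spectrum functor is symmetric monoidal. Its right adjoint is the constant filtration, which commutes with the Tate constructions.
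\item[(S3)] On quasi-syntomic rings, $\cF$ takes values in commutative algebras in cyclotomic synthetic spectra. Both $\cF$ and $\cF^{\tCp}$ are quasi-syntomic sheaves. For $S$ a QRSP, $\THH(S)$ is even, and their values are $\tau_{\ge2*}\THH(S)$ and $\tau_{\ge2*}(\THH(S)^{tC_p})$.
\item[(S4)] The spectrum $\cF(C)^j$ is $j$-connective, and equals $\THH(C)$ for $j\le0$. The functor $\cF$ is left Kan extended from polynomial algebras. This defines it on all animated rings.
\end{itemize}

The next lemma is surely known; for (2) compare \cite{Mor}. We include a proof.

\begin{lemma}\label{lem:kunneth}
\leavevmode
\begin{enumerate}
\item The functor $\cF$ takes derived pushouts of rings to tensor products. For a map $C\to D$, the spectrum $\gr^j\cF(D)$ has a finite filtration with quotients
\[\gr^{j-w}\cF(C)\otimes_C{\textstyle\bigwedge^w}\mathbb L_{D/C}[w],\qquad0\le w\le j.\]
\item The complex $\gr^j\cF(\OO_L)$ is the fibre of a map between finite free $\OO_L$-modules placed in degree $2j$.
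\end{enumerate}
\end{lemma}
\begin{proof}
Let $\OO$ be $\Z_p$ or $\OO_L$, and send $z\in\Sph[z]$ to a uniformiser. Then $\pi_*\THH(\OO/\Sph[z])=\OO[u]$ \cite[Theorem 3.1]{KN}. Let $S$ be a QRSP which is quasi-syntomic over $\OO$. The spectra $\THH(S)$ and $\HH(S/\OO)$ are even \cite{BMS}. So is $\THH(S/\Sph[z])=\THH(S)\otimes_P\Z[z]$, because the $P$-module $\Z[z]$ has one cell in each even degree $\ge0$. Let $G$, $G'$ and $G''$ be the associated graded rings of the filtrations $\tau_{\ge2*}$ on $\THH(S)$, $\THH(S/\Sph[z])$ and $\HH(S/\OO)$. Evenness gives, naturally in $S$:
\begin{itemize}
\item[(a)] a filtration of $G'$ by $G$-modules, finite in each weight, with quotients $G\sh{m}[2m]$ for $m\ge0$;
\item[(b)] a fibre sequence $G\to G'\to G'\sh{1}[2]$, from the Postnikov tower of $P$;
\item[(c)] an equivalence $G'/u\simeq G''$.
\end{itemize}
By descent these statements hold for every quasi-syntomic $\OO$-algebra $C$. There $G(C)=\gr\cF(C)$ and $G''(C)=\bigoplus_w\bigwedge^w\mathbb L_{C/\OO}[w]$. By (c) we have $G'(\OO)=\OO[u]$, and then (b) proves (2).

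By (a) we have $G(C)\otimes_{G(\OO)}G'(\OO)\simeq G'(C)$. So (c) gives $G(C)\otimes_{G(\OO)}\OO\simeq G''(C)$. This extends to all animated $\OO$-algebras by (S4). The functor $G''$ preserves pushouts, and $-\otimes_{G(\OO)}\OO$ is conservative on nonnegatively graded modules. So $G$ preserves pushouts. Since $\THH$ does too, so does $\cF$. We also get
\[G(D)\otimes_{G(C)}C\simeq G''(D)\otimes_{G''(C)}C\simeq\bigoplus_w{\textstyle\bigwedge^w}\mathbb L_{D/C}[w].\]
Filtering $G(C)$ by weight gives the filtration in (1).
\end{proof}

\subsection{Filtered Transfer Maps}

For a filtered spectrum $M$, write $M\ge n$ if every $M^j$ is $(2j+n)$-connective, and $M\le n$ if every $M^j$ is $(2j+n)$-truncated. This is a $t$-structure compatible with the tensor product. So if $M\ge a$ and $N\le b$ are modules over a filtered ring $U\ge0$, the filtered mapping spectrum satisfies
\begin{equation}\label{eq:tstructure}
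\underline{\Hom}_U(M,N)\le b-a.
\end{equation}

Let $\cQ(C)$ be the cofibre of the map from $\cF(C)$ to the constant filtration on $\THH(C)$. By (S3), for every quasi-syntomic $C$,
\begin{equation}\label{eq:Qbound}
\cQ(C)\le-2,\qquad\cQ(C)^{\tCp}\le-1.
\end{equation}
If $C$ is perfectoid, the second bound improves to $-2$, since $\THH(C)^{tC_p}$ is even \cite[\S6]{BMS}.

\begin{proposition}\label{prop:rigid}
Let $C\to D$ and $e$ be as in one of the following cases, where $\alpha\le\beta$ lie in $I$.
\begin{itemize}
\item[(i)] $e=0$, and the map is $B_\alpha\to B_\beta$, $\tB_\alpha\to\tB_\beta$, or the identity of $R$.
\item[(ii)] $e=1$, and the map is $\tB_\alpha\to R$.
\end{itemize}
Then forgetting the filtration is an equivalence
\[\Map_{\cF(C)}\big(\cF(D)\sh{e},\cF(C)\big)\simeq\Map_{\THH(C)}\big(\THH(D),\THH(C)\big)\]
from the space of cyclotomic synthetic module maps to the space of cyclotomic module maps.
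\end{proposition}
\begin{proof}
Put $M=\cF(D)\sh{e}$. For a quasi-syntomic $C$-algebra $S$, put
\[Y(S)=\underline{\Hom}_{\cF(C)}(M,\cQ(S)),\qquad Y'(S)=\underline{\Hom}_{\cF(C)}\big(M,\varphi_*\cQ(S)^{\tCp}\big).\]
By (S2), it suffices to show that the spectrum of cyclotomic synthetic module maps $M\to\cQ(C)$ is $(-1)$-truncated. This spectrum is the fibre of a map $(Y(C)^{h\Tev})^0\to(Y'(C)^{h\Tev})^0$. By (S1), it therefore suffices to prove
\begin{equation}\label{eq:goal}
Y(C)\le-1,\qquad Y'(C)\le0.
\end{equation}

The ring $C$ has a perfectoid quasi-syntomic cover $S^0$. We take $S^0=R\otimes_WA$ if $C=\tB_\alpha$, and $S^0=R$ otherwise. The terms $S^n$ of the \v Cech nerve are QRSP, and $Y(C)$ and $Y'(C)$ are the totalisations of $Y(S^\bullet)$ and $Y'(S^\bullet)$. By adjunction and Lemma~\ref{lem:kunneth}, we may compute $Y(S^n)$ and $Y'(S^n)$ as maps out of
\[M_n=\cF(S^n\otimes_CD)\sh{e}\]
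over the filtered ring $\cF(S^n)\ge0$.

In case (i) we have $D=C[y]/(h)$ with $h$ monic, since the residue fields are perfect. So $\mathbb L_{D/C}$ is the cofibre of a map $D\to D$, and $\bigwedge^w\mathbb L_{D/C}[w]$ is $(2w-1)$-connective. Lemma~\ref{lem:kunneth}(1) and (S4) give $M_n\ge-1$. Then \eqref{eq:tstructure} and \eqref{eq:Qbound} give $Y(S^n)\le-1$ and $Y'(S^n)\le0$ for all $n$. This proves \eqref{eq:goal}.

In case (ii) we have $D=C/f$ for a nonzerodivisor $f$, by Lemma~\ref{lem:graph}. So $\bigwedge^w\mathbb L_{D/C}[w]\simeq D[2w]$, and $M_n\ge-2$. We get $Y(S^n)\le0$ and $Y'(S^n)\le1$. The $n$-th term enters the totalisation with a shift by $-n$, so these bounds suffice for $n\ge1$. For $n=0$ we must improve each of them by one.

Since $S^0$ is perfectoid, $Y'(S^0)\le0$. The group $\pi_{2j}Y(S^0)^j$ consists of maps in the heart of the $t$-structure, from the lowest homotopy object of $M_0$ to a shift of the highest homotopy object of $\cQ(S^0)$. The first is killed by $f$. The second is, in each weight, $0$ or a copy of $S^0$. The element $f$ is a nonzerodivisor on $S^0$, because $S^0\otimes_CR$ is $p$-completely flat over $R$ and hence discrete. So these maps vanish, and $Y(S^0)\le-1$.
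\end{proof}

A spectrum $Y$ with an endomorphism gives a cyclotomic synthetic spectrum $\Sev\otimes Y$, just as in Section~\ref{sec:witt}. We omit $\Sev$ from the notation.

\begin{corollary}\label{cor:lifts}
\leavevmode
\begin{enumerate}
\item The transfer system $(T_\alpha)_{\alpha\in I}$ has a contractible space of lifts to a cyclotomic synthetic transfer system with terms $\cF(B_\alpha)$. The same holds for $(\tT_\alpha)_{\alpha\in I_+}$, with terms $\cF(\tB_\alpha)$ for $\alpha\in I$ and $\cF(R)\sh{1}$ at $\infty$. On $I$, the second lift is the base change of the first.
\item The maps $\Sph_W\to T$ and $\Sph_A\to\tT$ lift uniquely and compatibly to maps of cyclotomic synthetic algebras, and $\cF(\tB)\simeq\cF(B)\otimes_{\Sph_W}\Sph_A$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Forgetting the filtration gives a functor between the total categories of the fibrations of Section~\ref{sec:systems}. By Proposition~\ref{prop:rigid} it is fully faithful on the listed objects, so the sections lift uniquely. By Lemma~\ref{lem:kunneth}(1), the base change of the first lift is a lift of $(\tT_\alpha)_{\alpha\in I}$. The last assertion follows from uniqueness.

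(2) Let $C$ be quasi-syntomic. By (S1) and \eqref{eq:Qbound}, the weight zero terms of $\cF(C)^{h\Tev}$ and $(\cF(C)^{\tCp})^{h\Tev}$ have the same connective covers as $\TC^-(C)$ and $\TP(C)$. An algebra map from $\Sph_W$ or $\Sph_A$ to $\cF(C)$ is an $E_\infty$-map to the first of these terms, together with a homotopy between two $E_\infty$-maps to the second. The sources are connective, so cyclotomic maps lift uniquely. Finally, $\mathbb L_{\tB/B}$ vanishes $p$-adically, so Lemma~\ref{lem:kunneth}(1) gives $\cF(\tB)\simeq\cF(B)\otimes_B\tB\simeq\cF(B)\otimes_{\Sph_W}\Sph_A$.
\end{proof}

For $X$ over $B$ we have $\cF(X_L)=\cF(\OO_L)\otimes_{\cF(B)}\cF(X)$ by Lemma~\ref{lem:kunneth}. The filtered transfers in Theorem~\ref{main:A} are obtained from Corollary~\ref{cor:lifts}(1) by this base change.

\subsection{The Filtered Limit}

Call an $\cF(B)$-module $E$ \emph{admissible} if the filtration is constant for $j\ll0$ and, for some $n$, every $E^j$ is $(j-n)$-connective. By (S4), $\cF(X)$ is admissible for qcqs $X$.

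For admissible $E$, put $H(E)=\Hom_{\Sph_W}(\Sph_A,E)$, formed in each weight. By (S1) and Corollary~\ref{cor:lifts}(2), the proof of Lemma~\ref{lem:coind} applies unchanged. So if $E$ is cyclotomic synthetic, then $H(E)$ is the coinduced cyclotomic synthetic $\cF(\tB)$-module. Applying Construction~\ref{cons:map} to the transfer systems of Corollary~\ref{cor:lifts}(1) gives a natural, $\Aut(K_\infty/K)$-equivariant map
\[c_E:\cF(R)\sh{1}\otimes_{\cF(\tB)}H(E)\longrightarrow\varprojlim_\alpha\cF(B_\alpha)\otimes_{\cF(B)}E.\]
By (S1), the limit is computed in filtered spectra.

\begin{theorem}\label{thm:filtered}
The map $c_E$ is an equivalence for every admissible $E$.
\end{theorem}
\begin{proof}
Forget the Frobenius and the circle action. Suppose that all terms of $E$ are $m$-connective. Then all terms on both sides are $(m-1)$-connective. The groups $\pi_mE^j$ vanish for $j\gg0$ and are constant for $j\ll0$. So a finite sum of modules $(\cF(B)\otimes_BQ)\sh{j}[m]$, with each $Q$ free, maps to $E$ surjectively on $\pi_m$ in every weight. The cofibre is admissible and has $(m+1)$-connective terms. Iterating, we reduce to $E=\cF(B)\otimes_BQ$ with $Q$ free.

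In weights $j\le0$, the map $c_E$ is the equivalence of Theorem~\ref{thm:limit}. It remains to show that on each side the $j$-th term is $\tau_{\ge2j-1}$ of the $0$-th term.

Consider the source. By Lemma~\ref{lem:kunneth}(2), each $\cF(B)^j\otimes_Bk$ has finite-dimensional homotopy groups. So $H(E)\simeq\cF(\tB)\otimes_{\tB}\Hom_B(\tB,Q)$, as in \eqref{eq:Hinduced}. By \eqref{eq:koszul}, the $j$-th term of the source is
\[\tau_{\ge2j-2}\THH(R)\otimes_R\Hom_B(R,Q)[1],\]
as required.

Consider the target. Put $N_\alpha=T_\alpha\otimes_BQ$. By Lemma~\ref{lem:kunneth}(2), the $j$-th term is $\varprojlim\tau_{\ge2j-1}N_\alpha$. Its map to $\varprojlim N_\alpha$ is an isomorphism on $\pi_n$ for $n\ge2j-1$. Its only other possible homotopy group is $\varprojlim^1\pi_{2j-1}N_\alpha$, in degree $2j-2$. By the Milnor sequence this group embeds in $\pi_{2j-2}\varprojlim N_\alpha$, which vanishes by Theorem~\ref{thm:limit} and \eqref{eq:homotopy}.
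\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Part (2) is Theorem~\ref{thm:filtered} for $E=\cF(X)$. Suppose that $X$ is proper. By Lemma~\ref{lem:kunneth} and finiteness of coherent cohomology, each $\gr^jE\otimes_Bk$ has finite-dimensional homotopy groups. By admissibility, so does each $E^j\otimes_Bk$. The proof of Corollary~\ref{cor:finitetype} then shows, weight by weight, that the natural maps
\[\cF(R)\otimes_{\cF(\tB)}H(E)\longleftarrow\cF(X_\infty)\otimes_{\Sph_A}\Sph_A^\vee\longrightarrow\cF(X_\infty)\otimes_{\Sph_A}\sM[1]\]
are equivalences. This gives (1). All the maps used are $\cF(X)$-linear and equivariant.
\end{proof}

Since the equivalences are natural in $E$, they also commute with any $\cF(B)$-linear transfer or Gysin maps in the variable $X$.

\begin{proof}[Proof of Corollary~\ref{main:B}]
Apply $(-)^{h\Tev}$, $(-)^{t\Tev}$ and $\TC$ to Theorem~\ref{main:A}(1), and take $\gr^r[-2r]$. These operations commute with the limit, whose terms are uniformly bounded below. On the left they give Nygaard filtered prismatic, prismatic and syntomic cohomology \cite{AR,BMS}. On the right, $\Z\otimes\sM=\omega$ gives
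\[\gr^j\big(\cF(X_\infty)\otimes_{\Sph_A}\sM\big)=\gr^j\cF(X_\infty)\otimes_A\omega.\]
The fixed point and Tate filtrations are complete, their graded pieces are shifts of these complexes, and on $\cF(X_\infty)$ they give the Nygaard filtration. So we obtain the stated completed tensor products. The shift $\sh{1}[1]$ replaces $r$ by $r-1$ and contributes $[-1]$.

For de Rham cohomology, use the admissible module $E=\cF(X)\otimes_{\cF(\Z_p)}\Z_p$, which has a synthetic circle action but no Frobenius. By the proof of Lemma~\ref{lem:kunneth}, it is $\HH(X/\Z_p)$ with its HKR filtration. The proof of Theorem~\ref{main:A}(1) and the preceding paragraph apply to it.

Finally take $X=\Spf\OO_K$ and $r=1$. The complex $\Z_p(1)^{\mathrm{syn}}(\OO_L)$ has $H^0=0$ and $H^1=\pi_1\TC(\OO_L)=(\OO_L^\times)^\wedge_p$. The transfer on $H^1$ is the norm, by naturality of the cyclotomic trace. The limit of these complexes is $\fib(1-\varphi:\omega\to\omega)[-1]$, and taking $H^1$ gives the last assertion.
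\end{proof}

\end{document}
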